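\documentclass{ws-procs961x669}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bR}{{\bf R}}
\begin{document}
\title{An action for reduced inertia and the motion of composite bodies in weak gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galaxy rotation curves have been attributed to reduced inertia, with a $C^0$ onset at the de Sitter acceleration $a_{dS}=cH$. We extend this rule for circular orbits to arbitrary motions of $N$ bodies, by an explicit Galilei invariant action with no new constant. We prove that (i) circular orbits retain the sharp onset and Milgrom's asymptotic law; (ii) energy, momentum and angular momentum are conserved, and for bounded forces all initial positions and velocities admit a global solution; (iii) the center of mass of a bound body obeys the one-particle law, with a time-averaged error bound independent of its internal accelerations, $2\times10^{-5}$ for the Sun. To our knowledge, no earlier theory of modified inertia combines an action with (iii). The response to a force is partly advanced. This is unavoidable: (iv) any law of reduced inertia that is Newtonian for impulses and yields no energy from a particle at rest has an advanced response and, in some force fields, more than one solution with the same initial data. Predictions for vertical oscillations in disks and for wide binaries follow in closed form.
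\end{abstract}

\keywords{galaxy rotation curves; modified inertia; de Sitter acceleration; dark matter}

\bodymatter

\section{Introduction}

A three-flat universe with Hubble parameter $H$ and deceleration parameter $q<1$ supplies galaxy dynamics with an acceleration and a frequency,
\begin{eqnarray}
a_{dS}=cH,\qquad \omega_0=\sqrt{1-q}\,H,
\label{EQN_scales}
\end{eqnarray}
where $c$ is the speed of light. Van Putten\cite{van17p,van17} proposed that inertia falls below its Newtonian value once the Rindler horizon of a particle lies beyond the cosmological horizon. The centripetal acceleration $\alpha$ of a circular orbit is then a function of the Newtonian acceleration $a_N$, with
\begin{eqnarray}
\alpha=a_N~~(a_N\ge a_{dS}),\qquad \alpha\simeq\sqrt{a_0a_N}~~(a_N\ll a_{dS}),\qquad a_0=\frac{c\omega_0}{2\pi}.
\label{EQN_rel}
\end{eqnarray}
This function has a corner at $a_{dS}$, the $C^0$ onset to weak gravity, and tends to Milgrom's law.\cite{mil83} It has since been compared with rotation curves and weak lensing.\cite{van18,lee26,van26}

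A relation for circular orbits is not yet a law of motion. If (\ref{EQN_rel}) is imposed at each instant, energy can be drawn from a particle at rest (\S4). Stars would also show no anomaly, because their ions are accelerated far above $a_{dS}$. For modified gravity, Bekenstein and Milgrom\cite{bek84} obtained both the conservation laws and the motion of composite bodies from an action.

For modified inertia, the problem has remained open. Milgrom\cite{mil94} showed that a Galilei invariant kinetic action with the required limits must be nonlocal in time. He gave examples, but none that he found satisfactory. A later local Lagrangian has unstable solutions.\cite{cos19} The closest work is Milgrom's family of models in frequency space.\cite{mil99,mil22,mil23} These have conservation laws and handle composite bodies by separating internal from orbital frequencies, but they are not based on an action.\cite{mil26} For general forces, their causality and their initial value problem are left open.\cite{mil22} Recent reviews describe the status of the subject.\cite{fam25,lel26}

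Our construction lets the inertia on each time scale depend on the force averaged over that scale. Let $K_\sigma$ be convolution in time with
\begin{eqnarray}
k_\sigma(t)=\frac{1}{\sqrt{4\pi\sigma}}\exp\left(-\frac{t^2}{4\sigma}-\omega_0^2\sigma\right),\qquad\sigma>0,
\label{EQN_k}
\end{eqnarray}
and put
\begin{eqnarray}
\Psi(g)=g\left[\alpha(g)-g\right].
\label{EQN_Psi}
\end{eqnarray}
For masses $m_i$ with positions $\bx_i$, momenta per unit mass $\bp_i$ and Newtonian potential energy $U$, the action is
\begin{eqnarray}
S=\int dt\left\{\sum_i m_i\left[\bp_i\cdot\dot\bx_i-\frac12p_i^2-\int_0^\infty\Psi\left(|K_\sigma\dot\bp_i|\right)d\sigma\right]-U\right\}.
\label{EQN_S}
\end{eqnarray}
We hold $H$ and $q$ fixed. Forces are assumed continuous and bounded, as for softened gravity. Under the conditions on $\alpha$ in \S2.1, we prove the following.

(i) A circular orbit of radius $r$ and angular velocity $\Omega$ satisfies
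\begin{eqnarray}
\Omega^2r=a_N+\frac{\Omega^2}{\Omega^2+\omega_0^2}\left[\alpha(a_N)-a_N\right].
\label{EQN_RC}
\end{eqnarray}
This recovers (\ref{EQN_rel}), since $\Omega\gg\omega_0$ in galaxies.

(ii) An isolated system has the ten conserved quantities of the Galilei group. All initial positions and velocities admit a solution for $-\infty<t<\infty$.

(iii) Suppose that the constituents of a body stay within a distance $\ell$ of its center of mass. Its momentum per unit mass, which changes only by external forces, then agrees with that of a point mass following the center of mass. After smoothing over a time $\sqrt{\ell/2b}$, the root mean square difference is at most
\begin{eqnarray}
\delta=\frac{\sqrt{2b\ell}}{1-\sqrt{1-\lambda}}\left(\sqrt{L}+\frac{2}{\sqrt\pi}\right),\qquad L=\ln\left(1+\frac{2b}{\omega_0^2\ell}\right).
\label{EQN_delta}
\end{eqnarray}
The constants $b$ and $\lambda$ depend only on $\alpha$; in our example $b=a_0/2$ and $\lambda\simeq0.88$.

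(iv) No law of reduced inertia obeying the three conditions of \S4 is purely retarded, and none has unique solutions in all force fields. In this class, which includes our example, existence in (ii) cannot be strengthened to uniqueness.

Separation by frequency is Milgrom's idea,\cite{mil99} and the use of the Newtonian force as the argument of the nonlinearity parallels his quasi-linear theory of gravity.\cite{mil10} Decomposition by the heat kernel is standard in harmonic analysis.\cite{ste70} Nonlocal conserved quantities and fixed point methods are familiar from Wheeler--Feynman electrodynamics.\cite{whe49,bau13}

We derive (i) and (ii) in \S2, (iii) in \S3 and (iv) in \S4. Small oscillations in a galactic field are treated in \S5, and \S6 lists conclusions and open questions.

\section{Reduced inertia from an action}

\subsection{Admissible acceleration relations}

We impose two conditions, of which only the first is needed for (i) and (ii).
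\begin{itemize}
\item[(A)] $\alpha$ is continuous, with $\alpha(0)=0$ and $\alpha(g)\ge g$. The function $\Psi$ is continuously differentiable on $[0,\infty)$, apart from a possible corner at $a_{dS}$, and $|\Psi'|\le b$.
\item[(B)] $\Psi(g)+(1-\lambda)g^2$ is convex for some $0<\lambda\le1$.
\end{itemize}
Define $\bff(\bu)=\Psi'(u)\,\bu/u$, using the right derivative at the corner. Since $\Psi'(0)=0$, this field is continuous off the sphere $u=a_{dS}$, with $\bff(0)=0$ and $|\bff|\le b$. By (B), $\Psi(|\bu|)+(1-\lambda)u^2$ is convex in the vector $\bu$. Its subgradients are monotone, so that
\begin{eqnarray}
-\left[\bff(\bu_1)-\bff(\bu_2)\right]\cdot(\bu_1-\bu_2)\le2(1-\lambda)\,|\bu_1-\bu_2|^2.
\label{EQN_mon}
\end{eqnarray}

The curve of Ref.~\refcite{van17p} is defined by a thermal average. For explicit constants we use an elementary function with the same onset and asymptote,
\begin{eqnarray}
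\alpha(g)=\max\left\{g,\sqrt{a_0g+(1-\eta)g^2}\right\},\qquad\eta=\frac{a_0}{a_{dS}}=\frac{\sqrt{1-q}}{2\pi}<1.
\label{EQN_ex}
\end{eqnarray}
Below $a_{dS}$, put $\mu=g/\alpha\in[0,1]$. Then $\Psi'=2(\alpha-g)-a_0\mu/2$, while $\alpha^2-g^2\le a_0g$ gives $0\le\alpha-g\le a_0\mu/(1+\mu)$. Hence (A) holds with $b=a_0/2$. Next, with $\zeta=a_0/[(1-\eta)g]$,
\begin{eqnarray}
\Psi''+2=(g\alpha)''=\sqrt{1-\eta}\;\frac{8+12\zeta+3\zeta^2}{4(1+\zeta)^{3/2}}\ge2\sqrt{1-\eta},
\label{EQN_conv}
\end{eqnarray}
because $(8+12\zeta+3\zeta^2)^2-64(1+\zeta)^3=8\zeta^3+9\zeta^4$. At $a_{dS}$, $\Psi'$ jumps upward from $-a_0/2$ to zero, and it vanishes thereafter. Hence (B) holds with $\lambda=\sqrt{1-\eta}$.

The same calculation with $\eta=0$ covers the smooth law $\alpha=\sqrt{g^2+a_0g}$ of Ref.~\refcite{mil99}. The law $\alpha=\max\{g,\sqrt{a_{dS}g}\}$ from pure horizon truncation\cite{van26} is admissible with $b=a_{dS}/2$ and $\lambda=3/8$.

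Numerical values below refer to (\ref{EQN_ex}) with $H=73$ km s$^{-1}$ Mpc$^{-1}$ and $q=-1$. Thus $a_{dS}=7.1\times10^{-10}$ m s$^{-2}$, $a_0=1.6\times10^{-10}$ m s$^{-2}$, $\omega_0=3.3\times10^{-18}$ s$^{-1}$ and $\lambda=0.88$.

\subsection{Equations of motion}

The kernel (\ref{EQN_k}) obeys $\partial_\sigma k_\sigma=(\partial_t^2-\omega_0^2)k_\sigma$. It multiplies an oscillation of frequency $\omega$ by $e^{-(\omega^2+\omega_0^2)\sigma}$, and its $L^1$ norms satisfy
\begin{eqnarray}
\|k_\sigma\|_1=e^{-\omega_0^2\sigma},\qquad
\|\dot k_\sigma\|_1=\frac{e^{-\omega_0^2\sigma}}{\sqrt{\pi\sigma}},\qquad
\|\ddot k_\sigma\|_1\le\frac{e^{-\omega_0^2\sigma}}{2\sigma}.
\label{EQN_norms}
\end{eqnarray}
The exact coefficient in the last norm is $\sqrt{2/(\pi e)}<1/2$.

A momentum history is a continuous function with $|\bp(t)|\le C(1+|t|)$. To it we associate
\begin{eqnarray}
\bg_\sigma=\partial_tK_\sigma\bp,\qquad\bff_\sigma=\bff(\bg_\sigma),\qquad
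\by[\bp]=-\int_0^\infty K_\sigma\bff_\sigma\,d\sigma.
\label{EQN_y}
\end{eqnarray}
By $|\bff|\le b$ and (\ref{EQN_norms}), $\by$ is continuously differentiable, and for every history
\begin{eqnarray}
|\by|\le\frac{b}{\omega_0^2},\qquad|\dot\by|\le\frac{b}{\omega_0},\qquad|\dot\by(t+\tau)-\dot\by(t)|\le\varpi(|\tau|),
\label{EQN_yb}
\end{eqnarray}
where
\begin{eqnarray}
\varpi(\tau)=b\int_0^\infty e^{-\omega_0^2\sigma}\min\left(\frac{2}{\sqrt{\pi\sigma}},\frac{\tau}{2\sigma}\right)d\sigma\to0\qquad(\tau\to0).
\end{eqnarray}

The corner of $\Psi$ affects only a set of measure zero. At fixed $t$, $|\bg_\sigma(t)|^2$ is real analytic in $\sigma>0$ and tends to zero as $\sigma\to\infty$. It therefore equals $a_{dS}^2$ for at most countably many $\sigma$.

This makes $\by[\bp]$ continuous in $\bp$. Let $\bp_n\to\bp$ locally uniformly, with a common $C$. The corresponding $\bg_\sigma$ converge pointwise, so the $\bff_\sigma$ converge for almost all $(t,\sigma)$. Dominated convergence gives pointwise convergence of $\by[\bp_n]$ and $\dot\by[\bp_n]$, and (\ref{EQN_yb}) makes it locally uniform.

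We vary (\ref{EQN_S}) by smooth functions of compact support. The change in $\Psi$ is at most $b|K_\sigma\delta\dot\bp|$, which is integrable over $(t,\sigma)$. The change in $S$ is therefore finite and may be differentiated under the integral. As $k_\sigma$ is even,
\begin{eqnarray}
\delta\int\!\!\int\Psi\,d\sigma\,dt=\int\!\!\int\bff_\sigma\cdot K_\sigma\delta\dot\bp\,d\sigma\,dt=\int\dot\by\cdot\delta\bp\,dt.
\end{eqnarray}
The equations of motion are thus
\begin{eqnarray}
\dot\bp_i=\bg_i\equiv-\frac{1}{m_i}\nabla_iU,\qquad\dot\bx_i=\bp_i+\dot\by[\bp_i].
\label{EQN_eom}
\end{eqnarray}
The whole departure from Newtonian motion lies in the displacement $\by$.

A boost $\bx\to\bx+\bu t$, $\bp\to\bp+\bu$ leaves $\bg_\sigma$ unchanged and adds the total derivative $\bu\cdot\dot\bx+u^2/2$ to the bracket in (\ref{EQN_S}). Invariance of the kinetic terms under translations, rotations and time reversal is manifest.

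To see the meaning of (\ref{EQN_S}), take a periodic $\bp$ of zero mean. Then $\bg_\sigma$ decays exponentially in $\sigma$, and we may let $\omega_0\to0$ at fixed $\alpha$. With $\langle\cdot\rangle$ the time average, Parseval's identity gives $\frac12\langle p^2\rangle=\int_0^\infty\langle g_\sigma^2\rangle d\sigma$, so
\begin{eqnarray}
\frac12\langle p^2\rangle+\int_0^\infty\langle\Psi(g_\sigma)\rangle\,d\sigma=\int_0^\infty\left\langle\frac{\alpha(g_\sigma)}{g_\sigma}\,g_\sigma^2\right\rangle d\sigma.
\label{EQN_LP}
\end{eqnarray}
Each time scale contributes its share of the Newtonian kinetic term, with inertia reduced by the factor $g_\sigma/\alpha(g_\sigma)$. For (\ref{EQN_ex}) at fixed $\eta$, (\ref{EQN_LP}) becomes Newtonian as $a_0\to0$. As $a_0\to\infty$, it is asymptotic to $\sqrt{a_0}\int\langle g_\sigma^{3/2}\rangle d\sigma$, which makes gravitational dynamics invariant under a common scaling of $t$ and $\bx$. Both limits required in Ref.~\refcite{mil94} thus hold beyond circular orbits.

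\subsection{$C^0$ onset in galaxy rotation curves}

Consider a circular orbit in the midplane of an axisymmetric galaxy, where $\bg=-a_N\hat{\bf r}$ rotates at the rate $\Omega$. With $s=e^{-(\Omega^2+\omega_0^2)\sigma}$, we have $\bg_\sigma=s\bg$ and $K_\sigma\bff_\sigma=-s\Psi'(sa_N)\hat{\bf r}$. The integrand of (\ref{EQN_y}) becomes an exact differential:
\begin{eqnarray}
\by=\frac{\hat{\bf r}}{\Omega^2+\omega_0^2}\int_0^1\Psi'(sa_N)\,ds=\frac{\alpha(a_N)-a_N}{\Omega^2+\omega_0^2}\,\hat{\bf r}.
\label{EQN_yc}
\end{eqnarray}
Substitution in $\ddot\bx=\bg+\ddot\by$ gives (\ref{EQN_RC}). Dividing (\ref{EQN_RC}) by $\Omega^2$ gives a right hand side that decreases strictly from $\infty$ to $0$ as $\Omega$ increases. Each radius with $a_N>0$ therefore has exactly one circular velocity.

For $a_N\ge a_{dS}$, (\ref{EQN_yc}) vanishes exactly. The onset thus remains sharp, at the radius $r_t=\sqrt{GM_b/a_{dS}}$ around a baryonic mass $M_b$. Below the onset, the anomaly differs from (\ref{EQN_rel}) by a fraction less than $\omega_0^2/\Omega^2$, which is $2.4\times10^{-4}$ at 30 kpc and 200 km s$^{-1}$. It switches off only at frequencies below $\omega_0$.

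\subsection{Conservation laws and global solutions}

For each particle define
\begin{eqnarray}
{\bf j}(t)&=&-\int_0^\infty d\sigma\int d\tau\,k_\sigma(\tau)\int_t^{t+\tau}\bff_\sigma(t')\times\bg(t'-\tau)\,dt',
\label{EQN_j}\\
\varepsilon(t)&=&\int_0^\infty d\sigma\left[\Psi(g_\sigma(t))+\int d\tau\,\dot k_\sigma(\tau)\int_t^{t+\tau}\bff_\sigma(t')\cdot\bg(t'-\tau)\,dt'\right].
\label{EQN_e}
\end{eqnarray}
Both converge absolutely for bounded $\bg$. Since $k_\sigma$ is even and $\bff_\sigma$ is parallel to $\bg_\sigma$,
\begin{eqnarray}
\frac{d{\bf j}}{dt}&=&-\int_0^\infty\left[(K_\sigma\bff_\sigma)\times\bg-\bff_\sigma\times\bg_\sigma\right]d\sigma=\by\times\bg,\\
\frac{d\varepsilon}{dt}&=&\int_0^\infty\left[\bff_\sigma\cdot\dot\bg_\sigma-(\partial_tK_\sigma\bff_\sigma)\cdot\bg-\bff_\sigma\cdot\dot\bg_\sigma\right]d\sigma=\dot\by\cdot\bg.
\label{EQN_de}
\end{eqnarray}
Let $U$ be independent of time and invariant under translations and rotations. Differentiation with (\ref{EQN_eom}) then shows that the following are constant:
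\begin{eqnarray}
&&{\bf P}=\sum_im_i\bp_i,\qquad{\bf J}=\sum_im_i\left[(\bx_i-\by_i)\times\bp_i+{\bf j}_i\right],\nonumber\\
&&{\bf N}=\sum_im_i(\bx_i-\by_i-t\bp_i),\qquad E=\sum_im_i\left(\frac12p_i^2+\varepsilon_i\right)+U.
\label{EQN_cons}
\end{eqnarray}

For existence we use the Schauder--Tychonoff theorem: a continuous map of a nonempty closed convex subset of a Fr\'echet space into a compact part of itself has a fixed point. Our space is that of continuous functions on the line, with locally uniform convergence. Here $U$ may depend on time.

Let $g_*$ bound all $|\nabla_iU|/m_i$, and let ${\cal B}$ be the set of continuous force histories with $|\bg_i|\le g_*$. Each determines the $\by_i$, since (\ref{EQN_y}) ignores a constant in $\bp_i$. Given initial data $(\bx_i^0,{\bf v}_i^0)$, set
\begin{eqnarray}
\bp_i(t)={\bf v}_i^0-\dot\by_i(0)+\int_0^t\bg_i\,dt',\qquad\bx_i(t)=\bx_i^0+\int_0^t(\bp_i+\dot\by_i)\,dt'.
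\label{EQN_iv}
\end{eqnarray}
Map the given history to the forces $-\nabla_iU/m_i$ along these trajectories. This map takes ${\cal B}$ into itself and is continuous by \S2.2. By (\ref{EQN_yb}), $|\dot\bx_i|\le v_i^0+g_*|t|+2b/\omega_0$. The trajectories, and hence the image of the map, are relatively compact by the Arzel\`a--Ascoli theorem. A fixed point solves (\ref{EQN_eom}) for all time with the given data, which completes (ii).

Conversely, every trajectory whose velocity is continuous and grows at most linearly has a momentum history. The functions $\bw$ with bound $b/\omega_0$ and modulus of continuity $\varpi$ form a compact convex set. The continuous map $\bw\mapsto\dot\by[\dot\bx-\bw]$ takes this set into itself. At a fixed point, $\bp=\dot\bx-\bw$ obeys
\begin{eqnarray}
\dot\bx=\bp+\dot\by[\bp].
\label{EQN_one}
\end{eqnarray}

\section{Center of mass motion of composite bodies}

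\subsection{Nearby trajectories have nearby momenta}

Let $(\bx_1,\bp_1)$ and $(\bx_2,\bp_2)$ satisfy (\ref{EQN_one}), with $|\bx_1-\bx_2|\le\ell$ at all times. No smallness is assumed of their relative velocity or acceleration. We show that
\begin{eqnarray}
\left\|K_{\sigma_0}(\bp_1-\bp_2)\right\|\le\delta,\qquad\sigma_0=\frac{\ell}{2b},
\label{EQN_est}
\end{eqnarray}
with $\delta$ as in (\ref{EQN_delta}). Here $\|\bu\|^2=\limsup_{T\to\infty}\langle u^2\rangle$, and $\langle\cdot\rangle$ is the average over $[-T,T]$.

Write $\Delta$ for the difference between the two motions, and put $\bX=\Delta(\bx-\by)$. This function is bounded, with $\dot\bX=\Delta\bp$ and $\partial_t^2K_\sigma\bX=\Delta\bg_\sigma$. Split it as $\bX=\bR+\bZ$, where
\begin{eqnarray}
\bR=\Delta\bx+\int_0^{\sigma_0}K_\sigma\Delta\bff_\sigma\,d\sigma,\qquad\bZ=\int_{\sigma_0}^\infty K_\sigma\Delta\bff_\sigma\,d\sigma.
\end{eqnarray}
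Since $|\Delta\bff_\sigma|\le2b$, we have $|\bR|\le\ell+2b\sigma_0=2\ell$. By (\ref{EQN_norms}), $\bZ$, $\dot\bZ$ and $\ddot\bZ$ are bounded.

In averages of bounded functions, integrating by parts or moving $K_\sigma$ from one factor to the other produces an error $O(1/T)$. The coefficients of these errors are integrable over $\sigma\ge\sigma_0$, owing to the factor $e^{-\omega_0^2\sigma}$. We omit them in the next two displays. First,
\begin{eqnarray}
\langle|\dot\bZ|^2\rangle&=&-\langle\bZ\cdot\ddot\bZ\rangle
=-\int_{\sigma_0}^\infty\left\langle\Delta\bff_\sigma\cdot\left(\Delta\bg_\sigma-\partial_t^2K_\sigma\bR\right)\right\rangle d\sigma\nonumber\\
&\le&2(1-\lambda)\int_{\sigma_0}^\infty\langle|\Delta\bg_\sigma|^2\rangle\,d\sigma+2b\ell\int_{\sigma_0}^\infty e^{-\omega_0^2\sigma}\frac{d\sigma}{\sigma},
\label{EQN_Z}
\end{eqnarray}
by (\ref{EQN_mon}) and (\ref{EQN_norms}). The last integral is at most $L$, by the standard bound $\int_x^\infty e^{-u}du/u\le\ln(1+1/x)$. Second, the equation for $k_\sigma$ gives
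\begin{eqnarray}
\frac{d}{d\sigma}\langle|K_\sigma\Delta\bp|^2\rangle=-2\langle|\Delta\bg_\sigma|^2\rangle-2\omega_0^2\langle|K_\sigma\Delta\bp|^2\rangle.
\end{eqnarray}
Integrating from $\sigma_0$ shows that the first term in (\ref{EQN_Z}) is at most $(1-\lambda)\langle|K_{\sigma_0}\Delta\bp|^2\rangle$.

Let $D$ be the left hand side of (\ref{EQN_est}), which is finite because $\bX$ is bounded. Letting $T\to\infty$, we obtain $\|\dot\bZ\|^2\le(1-\lambda)D^2+2b\ell L$. Since $K_{\sigma_0}$ does not increase $\|\cdot\|$,
\begin{eqnarray}
D\le\|\dot\bZ\|+\|\partial_tK_{\sigma_0}\bR\|\le\sqrt{1-\lambda}\,D+\sqrt{2b\ell L}+\frac{2\ell}{\sqrt{\pi\sigma_0}}.
\end{eqnarray}
Solving for $D$ proves (\ref{EQN_est}).

\subsection{Stars in galaxies}

Take a body of mass $M=\sum m_i$ whose constituents obey (\ref{EQN_eom}), with any internal forces that sum to zero. Put $\bar\bx=\sum m_i\bx_i/M$ and $\bar\bp=\sum m_i\bp_i/M$, and suppose that $|\bx_i-\bar\bx|\le\ell$ at all times. By \S2.4, a point mass following $\bar\bx$ has a momentum history $\bp$. Apply (\ref{EQN_est}) to this motion and each constituent in turn, and average over $i$. For any such $\bp$,
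\begin{eqnarray}
M\dot{\bar\bp}={\bf F}_{\rm ext},\qquad\dot{\bar\bx}=\bp+\dot\by[\bp],\qquad\|K_{\sigma_0}(\bar\bp-\bp)\|\le\delta.
\label{EQN_cm}
\end{eqnarray}
These are the equations (\ref{EQN_eom}) of one particle, up to $\delta$, which proves (iii). The bound does not involve the number of constituents, their masses or their interactions. As a time average, it constrains sustained motion such as an orbit in a galaxy, and is silent on transients.

For a star within $\ell$ of a circular orbit, we may instead compare with that orbit, taking $a_N$ from (\ref{EQN_RC}). With $\hat{\bf e}$ the azimuthal unit vector, integration by parts gives $\langle(\dot{\bar\bp}-\dot\bp)\cdot\hat{\bf r}\rangle=-\Omega\langle(\bar\bp-\bp)\cdot\hat{\bf e}\rangle$ as $T\to\infty$. In this limit, therefore,
\begin{eqnarray}
\left|\,M^{-1}\langle-{\bf F}_{\rm ext}\cdot\hat{\bf r}\rangle-a_N\right|\le\Omega\,\delta\,e^{(\Omega^2+\omega_0^2)\sigma_0}.
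\end{eqnarray}

For the Sun, $\ell=7\times10^8$ m gives $\sqrt{\sigma_0}=66$ yr, $L=38$ and $\delta=3.7$ m s$^{-1}$. Its Galactic orbit has $p=a_N/\Omega\simeq180$ km s$^{-1}$. A star like the Sun thus traces the rotation curve (\ref{EQN_RC}) to about $2\times10^{-5}$, however strongly its ions are accelerated.

\section{Causality and initial data in weak gravity}

By (\ref{EQN_y}), the present velocity depends on future forces. Milgrom asked whether modified inertia can be made causal, and whether positions and velocities at one time can fix a unique history.\cite{mil22} We answer both questions in the negative for a class of laws that need not have an action.

Consider any law that assigns an anomalous velocity $\bw[\bg]$ to each continuous force history $\bg$ of compact support, with $\bw\to0$ as $t\to-\infty$. A particle at rest in the remote past has velocity and total work per unit mass
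\begin{eqnarray}
{\bf v}[\bg](t)=\int_{-\infty}^t\bg\,dt'+\bw[\bg](t),\qquad W[\bg]=\int\bg\cdot{\bf v}[\bg]\,dt.
\end{eqnarray}
The other motions under $\bg$ follow by translations and boosts. We assume:
\begin{itemize}
\item[(H1)] {\em Impulses are Newtonian.} The functions $\bw[\bg]$ share a modulus of continuity $\varpi$. This holds, for instance, if the anomalous acceleration is uniformly bounded.
\item[(H2)] {\em A particle at rest yields no energy.} $W[\bg]\ge0$ for all $\bg$.
\item[(H3)] {\em Inertia is reduced.} Some $\bg_1$ supported in $[0,t_1]$ produces a velocity $\bV={\bf v}[\bg_1](t_1)$ at less than the Newtonian cost: $W_0\equiv\frac12V^2-W[\bg_1]>0$.
\end{itemize}

\subsection{The response is partly advanced}

The idea is to follow the push $\bg_1$ by a sudden stop, which would return more energy than the push cost. Let $\rho\ge0$ be smooth, with unit integral and support in $[t_1,t_1+\epsilon]$, and put
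\begin{eqnarray}
\bg_2=\bg_1-\rho\bV,\qquad\bd=\bw[\bg_2]-\bw[\bg_1],\qquad\theta(t)=\int_{-\infty}^t\rho\,dt'.
\end{eqnarray}
During the stop, ${\bf v}[\bg_2]=(1-\theta)\bV+\bd(t_1)$ to within $\varpi(\epsilon)$. As $\int\rho(1-\theta)dt=1/2$, (H2) gives
\begin{eqnarray}
0\le W[\bg_2]\le-W_0+\int_0^{t_1}\bg_1\cdot\bd\,dt-\bV\cdot\bd(t_1)+V\varpi(\epsilon).
\end{eqnarray}
For all $\epsilon$ so small that $V\varpi(\epsilon)\le W_0/2$, it follows that
\begin{eqnarray}
\max_{0\le t\le t_1}|\bd(t)|\ge3\gamma,\qquad\gamma=\frac{W_0}{6\left(V+\|\bg_1\|_1\right)}>0.
\label{EQN_adv}
\end{eqnarray}
The two forces agree up to $t_1$, but the velocities do not. The law is therefore not retarded.

In particular, the instantaneous law $\ddot\bx=\alpha(g)\bg/g$ is retarded and satisfies (H1). It satisfies (H3) for a weak push in a fixed direction, during which $gv<\dot vv$. It must therefore violate (H2).

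\subsection{Initial data do not always fix the motion}

There is a time $t<t_1$ with $|\bd(t)-\bd(t_1)|\ge\gamma$. Otherwise $\bd(-\infty)=0$ would give $|\bd|\le2\gamma$ up to $t_1$, contrary to (\ref{EQN_adv}). Let $t_0$ be the last such time, and let ${\bf n}$ be the unit vector along $\bd(t_1)-\bd(t_0)$. Then
\begin{eqnarray}
{\bf n}\cdot[\bd(t)-\bd(t_0)]=\gamma+{\bf n}\cdot[\bd(t)-\bd(t_1)]\ge0\qquad(t_0\le t\le t_1).
\label{EQN_n}
\end{eqnarray}
Fix $\tau>0$, independent of $\epsilon$, with $\varpi(\tau)\le\gamma/4$. Then $t_0<t_1-\tau$, and the expression in (\ref{EQN_n}) is at least $\gamma/2$ for $|t-t_1|\le\tau$.

Choose motions $\bx_1$ and $\bx_2$ under $\bg_1$ and $\bg_2$ with the same position and velocity at $t_0$. Their relative velocity is $\bd(t)-\bd(t_0)-\theta\bV$. For small $\epsilon$, throughout the stop,
\begin{eqnarray}
{\bf n}\cdot(\bx_2-\bx_1)\ge\frac{\gamma\tau}{2}-V\epsilon>\frac{\gamma\tau}{4}.
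\end{eqnarray}
Let $\chi$ be a smooth function equal to 1 near the origin and 0 beyond the radius $\gamma\tau/4$. The potential
\begin{eqnarray}
\phi(\bx,t)=-\bg_1(t)\cdot\bx+\rho(t)\,\chi(\bx-\bx_2(t))\,\bV\cdot(\bx-\bx_2(t))
\end{eqnarray}
is smooth in $\bx$ and has a bounded continuous gradient. It exerts the force $\bg_1$ along $\bx_1$ and $\bg_2$ along $\bx_2$. These are two distinct solutions in one force field with the same data at $t_0$, which proves (iv).

\subsection{The action belongs to this class}

For (\ref{EQN_S}) with (\ref{EQN_ex}), we have $\bw=\dot\by$, and (H1) is (\ref{EQN_yb}). If $\bg$ has compact support, both $\dot\by$ and (\ref{EQN_e}) vanish as $t\to\pm\infty$, by dominated convergence. Then (\ref{EQN_de}) gives
\begin{eqnarray}
W[\bg]=\frac12\left|\int\bg\,dt\right|^2\ge0,
\label{EQN_W}
\end{eqnarray}
which is (H2).

For (H3), take a push of fixed direction whose magnitude is symmetric about $t_1/2$ and decreases away from it. Let it be so weak that $\Psi'$ increases over its range, which is possible by (\ref{EQN_conv}). Convolution with a Gaussian preserves this shape and gives a strictly negative slope after the midpoint. This applies first to $\bg_\sigma$ and then to $K_\sigma\bff_\sigma$. Hence $\dot\by(t_1)$ is nonzero and points along the push, so $V>|\int\bg\,dt|$, and (\ref{EQN_W}) gives (H3).

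\section{Sensitivity to the galactic field in non-circular motion}

We now work to first order in a small force ${\bf h}$ of frequency $\omega$, and neglect $\omega_0$ against orbital frequencies.

Let ${\bf h}$ be vertical, added to a circular orbit, with $\kappa=\omega^2/\Omega^2\ge1$. In the notation of \S2.3, it is smoothed to $s^\kappa{\bf h}$, so it stays small against $sa_N$ at every $\sigma$. It changes $\bff_\sigma$ by $s^\kappa{\bf h}\,\Psi'(sa_N)/(sa_N)$. By (\ref{EQN_y}), the vertical acceleration is $\nu_z{\bf h}$, where
\begin{eqnarray}
\nu_z=1+\frac{\kappa}{a_N}\int_0^1s^{2\kappa-2}\,\Psi'(sa_N)\,ds.
\end{eqnarray}
For $\kappa=1$, this is $\alpha/a_N$, as required for a tilted circular orbit. For $a_N\ll a_0$, it is $3\kappa\sqrt{a_0/a_N}/(4\kappa-1)$. Let $\omega_N$ be the Newtonian vertical frequency of the disk, with $\omega_N^2\ge a_N/r$. The condition $\omega_z^2=\nu_z\omega_N^2$ for a free oscillation then gives
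\begin{eqnarray}
\omega_z^2=\frac14\Omega^2+\frac34\sqrt{\frac{a_0}{a_N}}\;\omega_N^2\qquad(a_N\ll a_0).
\label{EQN_oz}
\end{eqnarray}
In a thin disk, the vertical enhancement is thus three quarters of the radial one.

Next, let ${\bf h}$ be added to a galactic field $\bg_e$ that is constant over many periods, with $h\ll g_e<a_{dS}$. Linearizing (\ref{EQN_y}) and using $\omega^2\int_0^\infty e^{-2\omega^2\sigma}d\sigma=1/2$ gives the acceleration $[1+\frac12\nabla\bff(\bg_e)]{\bf h}$, independently of $\omega$. The eigenvalues across and along the field are
\begin{eqnarray}
\nu_\perp=\frac12\left(\frac{\alpha}{g_e}+\alpha'\right),\qquad\nu_\parallel=\alpha'+\frac12g_e\alpha''.
\label{EQN_nu}
\end{eqnarray}
At the solar radius, $\alpha\simeq2.2\times10^{-10}$ m s$^{-2}$ gives $\nu_\perp\simeq1.13$ and $\nu_\parallel\simeq0.90$. In binaries wide enough that $h\ll g_e$, the attraction is enhanced by a factor $1.06$ on average over directions. The factor on the Galactic orbit itself is $1.3$.

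\section{Conclusions and outlook}

The action (\ref{EQN_S}) turns the relation (\ref{EQN_rel}), or any other admissible one, into a conservative dynamics of $N$ bodies.
\begin{itemize}
\item The $C^0$ onset at $a_{dS}$ survives exactly (\ref{EQN_RC}). It is compatible with Galilei invariance, the conservation laws (\ref{EQN_cons}) and global existence.
\item Bound bodies move as point masses to within (\ref{EQN_delta}). This is needed to apply reduced inertia to stars and gas.
\item An advanced response and some loss of uniqueness are shared by all laws obeying (H1)--(H3). They are a cost of reduced inertia under these conditions, whatever the action.
\item Non-circular motions offer the tests (\ref{EQN_oz}) and (\ref{EQN_nu}).
\end{itemize}

The theory is nonrelativistic and takes (\ref{EQN_rel}) as input. It does not address lensing, or the evolution of $q(z)$ also discussed in Ref.~\refcite{van17p}. We have not analyzed the radial stability of orbits, nor checked whether the models of Ref.~\refcite{mil22} obey (H1)--(H3).

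A laboratory test with LISA Pathfinder was suggested in Ref.~\refcite{van17p}. Here the expected result is null. A spectral line of $\bff_\sigma$ has amplitude at most $4b/\pi$. If $\bff_\sigma=0$ for $\sigma<\sigma_*$, then by (\ref{EQN_y}) a line of the anomalous acceleration at frequency $\omega$ has amplitude at most
\begin{eqnarray}
\frac{4b}{\pi}\,e^{-\omega^2\sigma_*}.
\label{EQN_line}
\end{eqnarray}
For a test mass orbiting the Sun at 1 au, $g_\sigma$ exceeds $a_{dS}$ until $\sqrt\sigma$ reaches several months. Nothing is left in the millihertz band.

Planetary ranging is a harder test, which the minimal theory may well fail. Slow components of motion in the Solar System lie below $a_{dS}$, such as the Sun's acceleration of $3\times10^{-10}$ m s$^{-2}$ due to Neptune, and these are modified. At the price of one constant, they can be suppressed as in (\ref{EQN_line}) by starting the integral in (\ref{EQN_S}) at some $\sigma_c>0$. The proofs of (ii) and (iii) are unchanged, with $\Psi$ and $\bff_\sigma$ set to zero below $\sigma_c$. In (\ref{EQN_RC}), $\alpha-a_N$ becomes $\Psi(s_ca_N)/a_N$ with $s_c=e^{-(\Omega^2+\omega_0^2)\sigma_c}$, so the onset stays sharp. For $\sqrt{\sigma_c}=1$ Myr, $1-s_c\simeq10^{-3}$ at the solar radius, while the anomaly (\ref{EQN_nu}) is lost for binaries with periods below a few Myr. A fit of (\ref{EQN_eom}) to ephemerides would decide whether $\sigma_c$ is needed.

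\end{document}
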